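\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{proof}{\par\noindent{\bf Proof\,}}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1}}{\hspace*{\fill}$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\title{On the genus of dense bipartite graphs\\ with a Hamiltonian face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a bipartite graph with $e$ edges and two parts of size $n$, where $n$ is large. We show that if the minimum degree exceeds $2n/3$, then every Hamiltonian cycle of $G$ bounds a face in an embedding of genus $\lceil (e-3n+2)/4\rceil$, the least value allowed by Euler's formula. The degree condition is exactly best possible. This extends a theorem of Kurauskas from $K_{n,n}$, and determines the number of bridges in a large class of incomplete road interchanges. If the cycle may be chosen freely, the degree threshold is $n/2+o(n)$, but not $n/2+O(1)$.
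\end{abstract}

\section{Introduction}

We first fix the terminology; see \cite{gt,mt} for background. Graphs are simple unless stated otherwise, and surfaces are closed and orientable. We write $e(G)$, $\delta(G)$, $\Delta(G)$ and $g(G)$ for the number of edges, the minimum and maximum degrees and the genus of $G$. An embedding is \emph{2-cell} if all its faces are open discs. The 2-cell embeddings of a connected graph are described by \emph{rotation systems}, which assign to each vertex $v$ a cyclic permutation $\pi_v$ of its neighbours: a face that reaches $v$ from $u$ continues to $\pi_v(u)$. Define the \emph{excess} of a face of length $\ell$ as $(\ell-4)/2$. For a 2-cell embedding of genus $g$ with $v$ vertices, $e$ edges and total excess $x$, Euler's formula reads
\begin{equation}\label{eq.euler}
4g=e-2v+4+x.
\end{equation}

From now on $G$ is a bipartite graph with parts $A$ and $B$, each of size $n\ge 2$. For a Hamiltonian cycle $H$ of $G$, let $g(G,H)$ be the least genus of a 2-cell embedding of $G$ in which $H$ bounds a face. This face has excess $n-2$ and no face has negative excess, so
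\begin{equation}\label{eq.lower}
g(G,H)\ \ge\ L(G):=\left\lceil\frac{e(G)-3n+2}{4}\right\rceil .
\end{equation}

Ringel \cite{ringel} determined the genus of complete bipartite graphs. Kurauskas \cite{kur} proved that equality holds in (\ref{eq.lower}) for $G=K_{n,n}$ and even $n$, and Lv and Chen \cite{lc} settled the odd case. Their results give $g(K_{n,n,1})=\lceil (n-1)(n-2)/4\rceil$. This is a case of White's conjecture on complete tripartite graphs, a full proof of which has been announced by Ellingham, Stephens and Zha, see \cite{ks}.

We show that completeness can be replaced by a degree condition, and we find the weakest such condition.

\begin{theorem}\label{thm.main}
Let $n$ be sufficiently large. If $\delta(G)>2n/3$, then $g(G,H)=L(G)$ for every Hamiltonian cycle $H$ of $G$. The conclusion fails for some $G$ with $\delta(G)=\lfloor 2n/3\rfloor$.
\end{theorem}

In $K_{n,n}$ all Hamiltonian cycles are equivalent, so one may also generalise \cite{kur} by asking for just one good cycle. The threshold then drops to about $n/2$, where Hamiltonian cycles are first guaranteed \cite{mm}.

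\begin{theorem}\label{thm.half}
There is a constant $\theta>0$ such that the following holds for large $n$. If $\delta(G)\ge n/2+n^{1-\theta}$, then $G$ has a Hamiltonian cycle $H$ with $g(G,H)=L(G)$, and the join $K_1+G$ has genus $L(G)$. For infinitely many $n$ there is a graph $G$ with $\delta(G)\ge n/2+n^{1/3}/5$ that has no such cycle.
\end{theorem}

Under a slightly stronger assumption on common neighbours, many faces can be prescribed at once. The next result applies to $K_{n,n}$, to graphs with $\delta(G)\ge(2/3+\eps)n$ and, with high probability, to random bipartite graphs of fixed positive density.

\begin{theorem}\label{thm.many}
For every $\eps>0$ there is $\alpha>0$ such that the following holds for large $n$. Suppose that any three vertices in the same part of $G$ have at least $\eps n$ common neighbours. Let $H_1,\dots,H_k$ be edge-disjoint cycles of lengths $\ell_1,\dots,\ell_k$, at most $\alpha n$ of which pass through any vertex. Then the least genus of a 2-cell embedding of $G$ in which every $H_i$ bounds a face is
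\[
\left\lceil \frac14\Big(e(G)-4n+4+\sum_{i=1}^k\frac{\ell_i-4}{2}\Big)\right\rceil .
\]
\end{theorem}

The earlier exact results in this direction that we know of concern special graphs. Kurauskas and \v{S}iurien\.{e} \cite{ks} treated cyclically symmetric embeddings of $K_{n,n}$ with a Hamiltonian face, and Mohar, Parsons and Pisanski \cite{mpp} found the genus of $K_{n,n}$ minus a perfect matching. For random bipartite graphs Jing and Mohar \cite{jm} determined the genus asymptotically. At fixed density their error term $o(n^2)$ hides the contribution of a Hamiltonian face, which is about $n/4$.

Several ideas below have precedents. As in \cite{kur}, we combine separate embeddings by splicing rotations at selected quadrangles. Our splicing along diagonals is in the spirit of White's embeddings of compositions \cite{white} and of Hartsfield's diagonal technique, see \cite{liu}. To use up all the edges we employ absorption, which Barber, K\"uhn, Lo and Osthus \cite{bklo} developed for edge-decompositions. As in Delcourt and Postle \cite{dp}, a single absorber serves every leftover of a random reserve. Taylor \cite{taylor} showed that $2/3$ is the asymptotic degree threshold for decomposing bipartite graphs into 4-cycles. Her extremal example is based on a blown-up hexagon, as is ours, although there the obstruction is one of parity.

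Our proofs need $n$ to be very large and say nothing about small $n$. We have also not determined the second-order term in Theorem~\ref{thm.half}. We conjecture that $n/2+O(n^{1/3})$ is the truth.

\section{Road interchanges}

In the model of \cite{kur}, which is attributed there to Krasauskas and Skopenkov, $A$ consists of the entries and $B$ of the exits of an $n$-way junction where drivers may not change lanes. The cycle $H$ is the perimeter and records the order in which the roads arrive. The other edges of $G$ are the lanes to be built, and each handle of the surface is a bridge. By a result of Youngs \cite{youngs}, nothing is gained from embeddings that are not 2-cell; the proof of \cite[Lemma 2.1]{kur} applies to any connected graph. Thus $g(G,H)$ is the least possible number of bridges.

Theorem~\ref{thm.main} solves this problem for large $n$ whenever each entry is joined to more than two thirds of the exits and vice versa. The answer depends only on $n$ and the number of connections. At minimum degree $\lfloor 2n/3\rfloor$ this is no longer so: about $n/12$ further bridges may be needed, as we now show.

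\section{Examples of smaller minimum degree}

Suppose that the vertices of a closed walk have \emph{classes} in $\Z_6$, and that the class changes by $+1$ or $-1$ at each step. The \emph{winding number} of the walk is one sixth of the sum of these changes. It is an integer.

\begin{prop}\label{prop.hex}
For every $n\ge3$ there is a graph $G$ with $\delta(G)=\lfloor 2n/3\rfloor$ and a Hamiltonian cycle $H$ such that $4g(G,H)\ge e(G)-3n+2+\lfloor n/3\rfloor$. In particular, $g(G,H)>L(G)$ if $n\ge12$.
\end{prop}

\begin{proof}
Write $n=3m+r$ with $0\le r\le2$. Take classes $V_0,\dots,V_5$, the first $2r$ of size $m+1$ and the rest of size $m$, and join $V_i$ completely to $V_{i+1}$ for $i\in\Z_6$. The minimum degree is $n-\lceil n/3\rceil$. Let $H$ go $m$ times round the classes, with one extra step back and forth between $V_{2j}$ and $V_{2j+1}$ for each $0\le j<r$. Its winding number is $m$.

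The faces of an embedding traverse each edge once in each direction, so their winding numbers sum to zero. A face of length $\ell\ge4$ has winding number at most $\lfloor \ell/6\rfloor\le(\ell-4)/2$ in absolute value. If $H$ bounds a face, the other faces therefore have total excess at least $m$. Now apply (\ref{eq.euler}).
\end{proof}

\begin{prop}\label{prop.half}
For infinitely many $n$ there is a graph $G$ with $\delta(G)\ge n/2+n^{1/3}/5$ such that $g(G,H)>L(G)$ for every Hamiltonian cycle $H$.
\end{prop}

\begin{proof}
Let $d$ be large. Take an edge $ab$ and $2d-2$ disjoint copies of $K_{d,d}$. Attach half of the copies to $a$ and half to $b$, each by one edge, and call the result $Y$. Let $D$ consist of $2d+19$ disjoint copies of $Y$. Then $\delta(D)=d$, and $D$ has parts $A'$ and $B'$ of size $s=(2d+19)(2d^2-2d+1)$. To form $G$, add $s-d$ vertices joined to all of $A'$ and $s-d$ vertices joined to all of $B'$. We have $n=2s-d=(8+o(1))d^3$ and $\delta(G)=s=n/2+d/2$, as required. Counting degrees at $B'$ shows that every Hamiltonian cycle has exactly $2d$ edges in $D$. A 4-cycle that contains an edge of $D$ either lies in a copy of $K_{d,d}$ in $D$, or has exactly two edges in $D$, and these are consecutive.

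Suppose that $H$ bounds a face in an embedding of genus $L(G)$. The other faces have total excess at most $3$, so those longer than $4$ have total length at most $18$. Hence in some copy of $Y$ every edge lies only on faces of length $4$.

In this copy let $f$ be the edge that attaches a block $K\cong K_{d,d}$ to $u\in\{a,b\}$. Give each arc of $K+f$ weight $1$ if it goes from $A'$ to $B'$ and $-1$ otherwise, and give all other arcs weight $0$. A face has weight $\pm1$ if it passes at $u$ between $f$ and another edge of $D$, and weight $0$ otherwise. The weights of the faces sum to zero. So the two edges next to $f$ in the rotation at $u$ are either both in $D$ or both outside $D$.

A face through $ab$ contains a second edge of $D$, say at $a$. Going round $a$ from $ab$ in the direction of this edge, we therefore meet only edges of $D$ until we return to $ab$. This is impossible, as $a$ has neighbours outside $D$.
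\end{proof}

\section{Proofs}

A \emph{quad} is a face bounded by a 4-cycle, and its \emph{diagonals} are its two pairs of opposite vertices. We write $N(v_1,\dots,v_k)$ for the set of common neighbours of $v_1,\dots,v_k$.

A \emph{patchwork} in $G$ is a graph $P$, possibly disconnected but without isolated vertices, together with a rotation system and a homomorphism $\varphi:P\to G$ that is injective on edges. We identify the edges of $P$ with their images. The vertices of $P$ are called \emph{sheets}, and a sheet $s$ lies \emph{over} $\varphi(s)$. Two sheets with a common neighbour lie over different vertices, so the image of a quad is a 4-cycle.

We will show that a sparse patchwork extends to an embedding of $G$ at the least possible cost in genus. It will then remain to find a sparse patchwork in which one face is $H$ and all the others are quads.

We start with a way of merging sheets. Suppose that in some quads of $P$ one diagonal is chosen. We call it a \emph{mark}, and its image in $G$ is its \emph{label}. For $v\in V(G)$ define a bipartite multigraph $T_v$ on the sheets over $v$ and the labels containing $v$: each mark with an end over $v$ gives an edge between that end and its label.

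\begin{lemma}\label{lem.glue}
Suppose that every $T_v$ is a tree. Then $\varphi(P)$ has a rotation system whose faces are the images of the unmarked faces of $P$ and, for each mark, a quad that has the label of this mark as a diagonal.
\end{lemma}

\begin{proof}
The images of the faces partition the arcs of $\varphi(P)$ into closed walks. At each vertex $v$ these walks define a permutation $\pi_v$ of the neighbours, with one cycle for each sheet over $v$. Process the labels one at a time. If the walks with label $\{u,v\}$ are $(u,x_i,v,y_i)$, $i\in\Z_r$, replace them by $(u,x_i,v,y_{i+1})$, $i\in\Z_r$. The same arcs are used, and only $\pi_u$ and $\pi_v$ change. If the $r$ corners $x_ivy_i$ belong to different cycles of $\pi_v$, then these cycles are merged into one and the new walks are 4-cycles. The same holds at $u$.

By induction, the cycles of $\pi_v$ correspond to the components of the subgraph of $T_v$ induced by the sheets and the processed labels. Indeed, $T_v$ has no cycle, so the corners of the next label always belong to different components. As $T_v$ is connected, $\pi_v$ ends up cyclic.
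\end{proof}

Our patchworks are assembled greedily from small pieces. A \emph{task} consists of a set of vertices, its \emph{roots}, and a family of subgraphs of $G$, its \emph{solutions}. It is \emph{$c$-flexible} if, for every graph $F$ with $\Delta(F)\le cn$ and every set $Z$ of at most $cn$ vertices, some solution has no edge in $F$ and no non-root vertex in $Z$.

\begin{lemma}\label{lem.greedy}
Let $0<c\le1$, $m\ge1$ and $1\le D\le c^2n/(5m)$, and let $\Delta(F_0)\le D$. Consider at most $nD$ tasks, all $c$-flexible, whose solutions have at most $m$ edges. If each vertex is a root of at most $D$ tasks, then the tasks have solutions that are edge-disjoint from each other and from $F_0$, and whose union with $F_0$ has maximum degree at most $5mD/c$.
\end{lemma}

\begin{proof}
Solve the tasks in turn. Let $F$ be the union of $F_0$ and the previous solutions, and let $Z$ be the set of vertices incident with at least $2mD/c$ edges of these solutions. There are at most $mnD$ such edges, so $|Z|\le cn$. Every degree in $F$ stays at most $D+(2mD/c+m)+mD\le5mD/c\le cn$. Hence the next task can be solved.
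\end{proof}

\begin{lemma}\label{lem.extend}
There is an absolute constant $\kappa$ with the following property. Let $0<\eps\le1/2$ and $n\ge\eps^{-\kappa}$. Let $P$ be a patchwork in $G$ whose faces have total excess $x(P)$, and let $\mathcal C$ be a set of quads of $P$. Suppose that
\begin{enumerate}
\item[(i)] any two vertices in the same part have at least $\eps n$ common neighbours in $G-E(P)$;
\item[(ii)] every sheet lies on a quad in $\mathcal C$, and every vertex of $G$ lies on the images of at most $\eps^\kappa n$ quads in $\mathcal C$.
\end{enumerate}
Then $G$ has a 2-cell embedding of genus $\lceil (e(G)-4n+4+x(P))/4\rceil$ in which the image of every face of $P$ outside $\mathcal C$ is a face.
\end{lemma}

\begin{proof}
In this proof neighbourhoods are taken, and tasks are solved, in $G^\circ=G-E(P)$. We take $\kappa$ large, so that $n\ge2^\kappa$ is large too. Put $p=\eps^{\kappa/100}$ and $t=\lceil n^{1/10}\rceil$, and note that $n^{-1/100}\le p\le\eps$. We write $O^*(z)$ for a quantity at most $\eps^{-k}z$, where $k$ is an absolute constant independent of $\kappa$.

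Call three distinct vertices of one part a \emph{rich triple} if they have at least $\eps^2n/2$ common neighbours. Let $v,a,a'$ be distinct vertices of one part, and put $S=N(v,a)$ and $S'=N(v,a')$. By (i),
\[
\sum_z |N(z)\cap S|\,|N(z)\cap S'|\ \ge\ \eps n\,|S|\,|S'|,
\]
where $z$ runs over the part of $v$. At least $\eps n/2$ terms are therefore at least $\eps|S||S'|/2$. So for at least $\eps n/2-3$ vertices $z$, both $\{v,a,z\}$ and $\{v,a',z\}$ are rich.

Let $R$ be a random graph on $A\cup B$ that contains each pair of vertices independently with probability $p$, and let $X=E(R)\cap E(G^\circ)$. By the Chernoff and union bounds we may fix $R$ with the following properties.
\begin{enumerate}
\item[(R1)] $\Delta(R)\le3pn$, and every set of $t$ vertices spans an edge of $R$.
\item[(R2)] For all distinct $v,a,a'$ in one part there are at least $\eps pn/4$ vertices $z$ such that $vz\in R$ and both $\{v,a,z\}$ and $\{v,a',z\}$ are rich.
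\item[(R3)] For all $v,x$ in different parts there are at least $\eps p^3n/2$ vertices $y$ with $vy\in X$ and $xy\in R$.
\item[(R4)] For all $v$ and all distinct $x,y$ in the other part there are at least $\eps p^3n/2$ vertices $w$ with $wx,wy\in X$ and $vw\in R$.
\end{enumerate}

In Steps 1--3 we apply Lemma~\ref{lem.greedy} five times, with $c=\eps^2/20$, $m=23$ and $D=O^*(pn)$. Each time $F_0$ consists of $X$ and the edges chosen earlier. For large $\kappa$ the condition on $D$ holds, and the chosen edges continue to have maximum degree $O^*(pn)$. By (i), a task is $c$-flexible if its boundedly many non-root vertices can be chosen in turn, each being required to be adjacent to at most two earlier vertices of the other part. We check flexibility only for tasks that are not of this kind.

\medskip
\emph{Step 1: an absorber for $X$.}
Let $f,f'$ be disjoint edges of a copy of $K_{3,3}$. The other seven edges form a hexagon with one long chord, which we call a \emph{switch} between $f$ and $f'$. We embed it in a sphere of its own, with two quads and one hexagonal face. Either $f$ or $f'$ can be drawn in the hexagonal face, dividing it into two quads.

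Write $X=\{h_2,h_4,\dots,h_{2M}\}$. Call a 4-element set $I\subseteq\{1,\dots,2M\}$ \emph{short} if $\max I-\min I\le6$. Each index lies in boundedly many short sets. First choose new edges $h_1,h_3,\dots,h_{2M-1}$ and, for each short $I$, a 4-cycle $C_I$, whose edges we name $f_{I,i}$, $i\in I$. These tasks have no roots. Second, for each short $I$ and $i\in I$, take ends $u$ of $h_i$ and $u'$ of $f_{I,i}$ that are distinct and in the same part, and choose a path $uwu'$. Consecutive edges of the sequence $h_i,uw,wu',f_{I,i}$ are adjacent.

Third, we link each such consecutive pair $va,vb$ by three switches. This is a task with roots $v,a,b$. By (i) there are at least $\eps^2n^2$ edges between $N(a,b)$ and $N(v)$. Given $F$ and $Z$, delete the edges of $F$, the vertices of $Z$, the roots and their $F$-neighbours. At least $\eps^2n^2/2$ edges remain. A $K_{5,5}$-free graph on $2n$ vertices has $O(n^{9/5})$ edges \cite{kst}, so we find a $K_{5,5}$ on remaining vertices $z_1,\dots,z_5\in N(a,b)$ and $y_1,\dots,y_5\in N(v)$. The complete bipartite graphs
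\[
\{v,z_1,z_3\}\times\{a,y_1,y_3\},\quad
\{z_1,z_2,z_4\}\times\{y_1,y_2,y_4\},\quad
\{z_2,v,z_5\}\times\{y_2,b,y_5\}
\]
give edge-disjoint switches between consecutive terms of $va,z_1y_1,z_2y_2,vb$. The solution consists of these switches and the edges $z_1y_1$, $z_2y_2$.

Call all the edges $h_i$, $f_{I,i}$, $uw$, $wu'$, $z_1y_1$, $z_2y_2$ \emph{nodes}. They are distinct and belong to no switch. Viewing each switch as a link between two nodes, we get a forest with $2M$ components, the $i$-th of which consists of paths from $h_i$ to the nodes $f_{I,i}$. We claim the following.
\begin{quote}
$(*)$ For every $X'\subseteq X$, the nodes outside $X'$ can be partitioned into one chord for the hexagonal face of each switch, some of the cycles $C_I$, and at most three edges of one further cycle $C_I$.
\end{quote}
Indeed, the set $\{i:h_i\notin X'\}$ contains all odd indices. Split it, in increasing order, into groups of four and a remainder of at most three. Each group is short, and the remainder is contained in a short set $I^*$. In the $i$-th component select $h_i$ if $h_i\in X'$, select $f_{I,i}$ if $i$ is in the group $I$, and select $f_{I^*,i}$ if $i$ is in the remainder. Direct each component away from its selected node, and give each switch the node at its head as a chord. This uses every unselected node exactly once, and proves $(*)$.

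\medskip
\emph{Step 2: marking the sheets.}
Add the switches to the patchwork and their quads to $\mathcal C$. Assign each sheet to a quad in $\mathcal C$ that contains it. If $s$ is assigned to $(s,u,s',u')$, put a new sheet $s^*$ inside this quad, join it to $u$ and $u'$, and mark the diagonal $ss^*$ of $(s,u,s^*,u')$. Continue inside $(s^*,u,s',u')$ with the other sheets assigned to the original quad. Choosing the images of the at most four new sheets is a task whose roots are the images of the four old ones. Each vertex is a root $O^*(pn)$ times, so all these tasks can be solved. Now every sheet is an end of exactly one mark, and there are $O^*(pn)$ sheets over each vertex.

\medskip
\emph{Step 3: connecting the labels.}
Let $\Gamma$ be the graph whose edges are the labels from Step 2, the diagonals of all the cycles $C_I$, and the edges of $R$ inside $A$ or inside $B$. Then $\Delta(\Gamma)=O^*(pn)$. For each vertex $v$, define a graph $J_v$ on the $\Gamma$-neighbours of $v$ by joining $a$ to $a'$ if $\{v,a,a'\}$ is rich. By (R2), $J_v$ has at least two vertices, and any two of them have at least $\eps pn/4$ common neighbours in $J_v$.

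It follows that $J_v$ has a spanning tree $S_v$ of maximum degree $O^*(1)$. To grow it, take a vertex $x$ of degree at most one in the current tree and a vertex $y$ outside the tree. If they have a common neighbour $z$ outside the tree, add the path $xzy$. Otherwise one of their common neighbours has degree at most $8\Delta(\Gamma)/(\eps pn)$ in the tree, and we attach $y$ to it.

For each $v$ and each edge $aa'$ of $S_v$, choose a $K_{2,3}$ with parts $\{b,b'\}$ and $\{v,a,a'\}$ such that $bb'\in R$. This task, with roots $v,a,a'$, is $c$-flexible by (R1), since $\eps^2n/2-4cn\ge t$. Each vertex is a root $O^*(pn)$ times. Add each $K_{2,3}$ to the patchwork on a sphere of its own, and mark the diagonals $va$, $va'$ and $bb'$ in its three faces. Its sheet over $v$ is an end of two marks, and each of its other sheets is an end of one.

The labels are now exactly the edges of $\Gamma$. The graph $T_v$ is obtained from $S_v$ by subdividing each edge and attaching leaves, so it is a tree. Call a 4-cycle \emph{good} if both its diagonals are in $\Gamma$. A good 4-cycle can be added to the patchwork on a sphere of its own, with one diagonal marked in one face and the other diagonal in the other face. This only attaches further leaves to the trees $T_v$.

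\medskip
\emph{Step 4: covering the remaining edges.}
Consider the edges of $G$ that are neither nodes nor in the patchwork. Remove good 4-cycles from them for as long as possible. Let $G'$ be the graph that is left, with degrees $d(v)$. By (R1), the ends of an edge of $R$ inside a part have fewer than $t$ common neighbours in $G'$. By (R1) and Tur\'an's theorem, the $G'$-neighbours of $v$ span at least $d(v)^2/(2t)-d(v)/2$ edges of $R$. Double counting gives
\[
\sum_v\Big(\frac{d(v)^2}{2t}-\frac{d(v)}2\Big)\le tn^2,
\qquad\mbox{and so}\qquad \sum_v d(v)^2\le4t^2n^2 .
\]
Thus at most $4t^2n^{2/3}$ vertices have $d(v)>n^{2/3}$. Let each edge of $G'$ be \emph{owned} by an end of largest degree. Then every vertex is incident with at most $4t^2n^{2/3}$ edges that it does not own.

At each vertex $v$, group the edges it owns into pairs $vx,vy$ with $xy\in R$ until fewer than $t$ single edges remain. For a pair, we seek a path $xwy$ in $X$ with $vw\in R$; the roots are $x,y$. For a single edge $vx$, we seek a path $vywx$ in $X$ with $xy,vw\in R$; the roots are $v,x$. In both cases $(v,x,w,y)$ is a good 4-cycle. By (R3) and (R4) these tasks are $c'$-flexible for $c'=\eps p^3/10\ge n^{-1/25}/10$. Each vertex is a root $O(t^2n^{2/3})=O(n^{13/15})$ times, and $13/15<23/25$. So Lemma~\ref{lem.greedy} applies with $F_0$ empty. We obtain a set $X'\subseteq X$ and a partition of $E(G')\cup X'$ into good 4-cycles.

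\medskip
\emph{Step 5: gluing.}
Apply $(*)$ to $X'$. Draw the chords in the switches, and add the cycles $C_I$ given by $(*)$ and all the good 4-cycles from Step 4. The patchwork now contains every edge of $G$, except for $r\le3$ edges of one cycle $C_I$. Its image is connected by (i). By Lemma~\ref{lem.glue}, the image has a 2-cell embedding whose faces are the images of the faces of $P$ outside $\mathcal C$, together with quads. By (\ref{eq.euler}) its genus is $(e(G)-r-4n+4+x(P))/4$.

If $r=0$ we are done. Otherwise the two diagonals of $C_I$, being labels, are diagonals of two different quads arising from marks. Replace the interiors of these quads by an annulus, keeping the surface orientable. All four edges of $C_I$ could be drawn across the annulus in a zigzag, and we draw the $r$ missing ones. They cut the annulus into discs, and the genus has grown by one, as required.
\end{proof}

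\begin{proofof}{Theorem~\ref{thm.half}.}
Czygrinow and Kierstead \cite{ck} proved that if $n$ is large and $\delta(G)\ge n/2+1$, then $G$ contains a spanning ladder, that is, a $2\times n$ grid. Let $P$ be the usual plane drawing of this ladder. Its outer face is bounded by a Hamiltonian cycle $H$, and we let $\mathcal C$ be the set of its inner faces. Put $\theta=1/(2\kappa)$ and $\eps=n^{-\theta}$. Any two vertices in the same part have at least $2n^{1-\theta}-6\ge\eps n$ common neighbours in $G-E(P)$. Lemma~\ref{lem.extend} gives $g(G,H)=L(G)$.

Placing a new vertex in the face bounded by $H$ shows that $g(K_1+G)\le L(G)$. The reverse inequality follows from (\ref{eq.euler}), because $K_1+G$ has a connected bipartite subgraph with $2n+1$ vertices and $e(G)+n$ edges. The last assertion is Proposition~\ref{prop.half}.
\end{proofof}

To prescribe a cycle as a face, we draw it on a sphere, keep one of its two faces and divide the other into quads. A face that is still to be divided is called a \emph{hole}. Holes will always be bounded by cycles of the patchwork. To \emph{slice} a hole $(u_0,\dots,u_{2k-1})$ is to join $u_j$ to $u_{2k-j}$, for each $1\le j\le k-1$, by a path of length two through a new sheet. This leaves two quads and $k-2$ hexagonal holes. A hexagonal hole is divided into three quads by a \emph{centre}, a new sheet joined to three alternate sheets of the hexagon.

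\medskip
\begin{proofof}{Theorem~\ref{thm.many}.}
The lower bound follows from (\ref{eq.euler}). For the upper bound, draw each $H_i$ on a sphere of its own, slice the holes, and add a centre to each hexagon. The choices of the new vertices are $(\eps/5)$-flexible tasks. Two applications of Lemma~\ref{lem.greedy} give a patchwork whose image has maximum degree $O(\alpha n/\eps^2)$. Let $\mathcal C$ consist of all faces other than the $k$ that we keep. For small $\alpha$, Lemma~\ref{lem.extend} applies with $\eps/2$ in place of $\eps$.
\end{proofof}

Under the assumption of Theorem~\ref{thm.main}, three vertices may have only one common neighbour. We show that this causes trouble only when $G$ nearly contains the graph of Proposition~\ref{prop.hex}. Put $\beta=10^{-3}$. Call $G$ \emph{hexagonal} if there are disjoint sets $U_i$, $i\in\Z_6$, contained alternately in $A$ and $B$, such that $|U_i|\ge(1/3-\beta)n$ and every vertex of $U_i$ has at most $\beta n$ non-neighbours in each of $U_{i-1}$ and $U_{i+1}$.

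\begin{lemma}\label{lem.stable}
There is an absolute constant $\gamma>0$ such that the following holds for large $n$. Suppose that $\delta(G)>2n/3$ and $G$ is not hexagonal. Let $a_1,a_2,a_3\in A$ be the images of three alternate sheets of a hexagonal hole. Then the task, with roots $a_1,a_2,a_3$, of dividing this hole into quads with at most nine new edges is $(\gamma/5)$-flexible.
\end{lemma}

\begin{proof}
Put $B_{ij}=N(a_i,a_j)$, so that $|B_{ij}|>n/3$. Let $A_2$ be the set of vertices of $A$ with fewer than $\gamma n$ neighbours in $B_{13}$. If $a_2\notin A_2$, there are at least $\gamma n$ choices for a centre and we are done. So assume $a_2\in A_2$. Then the three sets $B_{ij}$ have pairwise intersections smaller than $\gamma n$.

Call a pair $(b,b')\in B_{12}\times B_{23}$ \emph{useful} if $|N(b,b')\setminus A_2|\ge\gamma n$. Call $b\in B_{12}$ \emph{useful} if it is the first member of at least $\gamma n$ useful pairs. Suppose there are at least $\gamma n$ useful vertices. Choose in turn a useful $b$, a useful pair $(b,b')$, a vertex $a\in N(b,b')\setminus A_2$ and a vertex $b''\in N(a_1,a,a_3)$. The paths $a_1ba_2$, $a_2b'a_3$ and $bab'$ cut three quads off the hole, and $b''$ is a centre for the hexagon that remains. At each stage there are at least $\gamma n$ choices, of which $F$, $Z$ and the earlier vertices exclude at most $4\gamma n/5+6$. Hence the task is $(\gamma/5)$-flexible.

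Now suppose that there are fewer than $\gamma n$ useful vertices. We show that $G$ is hexagonal if $\gamma$ is small. The number of non-adjacent pairs in $A\times B_{13}$ is at most $|B_{13}|n/3$, and at least $|A_2|(|B_{13}|-\gamma n)$ of them lie in $A_2\times B_{13}$. Thus $|A_2|\le n/3+O(\gamma n)$. Write $M(b)=A\setminus N(b)$, so that $|M(b)|<n/3$. If $(b,b')$ is not useful, then $M(b)$, $M(b')$ and $A_2$ cover all but $\gamma n$ vertices of $A$. So these three sets have size $n/3+O(\gamma n)$ and partition $A$ up to $O(\gamma n)$ vertices.

Fix a non-useful vertex $b_0$ and a non-useful pair $(b_0,b_0')$, and put $A_3=M(b_0)$ and $A_1=M(b_0')$. For all but $\gamma n$ vertices $b'\in B_{23}$ the pair $(b_0,b')$ is not useful, and then $M(b')$ differs from $A_1$ in $O(\gamma n)$ vertices. Every non-useful $b\in B_{12}$ forms a non-useful pair with one of these $b'$, so $M(b)$ differs from $A_3$ in $O(\gamma n)$ vertices. Finally, as $|A_2|=n/3+O(\gamma n)$, the count above leaves only $O(\gamma n^2)$ non-adjacent pairs in $(A\setminus A_2)\times B_{13}$.

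Therefore only $O(\gamma n^2)$ edges are missing between consecutive sets of the cyclic sequence $A_1,B_{12},A_2,B_{23},A_3,B_{13}$. Discard the vertices that lie in two of these sets, and those with more than $\beta n$ non-neighbours in an adjacent set. Only $O(\gamma n/\beta)$ vertices are lost, so for small $\gamma$ the remaining sets show that $G$ is hexagonal.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.main}.}
The second assertion is Proposition~\ref{prop.hex}. For the first, it suffices to find a patchwork in which one face is $H$, all other faces are quads, and (i) and (ii) of Lemma~\ref{lem.extend} hold with $\eps=1/20$. We begin with $H$ drawn on a sphere, its second face being a hole.

\medskip
\emph{The case where $G$ is not hexagonal.}
Slice the hole, and divide each hexagon by Lemma~\ref{lem.stable}. Two applications of Lemma~\ref{lem.greedy}, with $D=O(1)$, give a patchwork whose image has bounded maximum degree. Conditions (i) and (ii) hold with $\mathcal C$ the set of all quads.

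\medskip
\emph{The case where $G$ is hexagonal.}
Here we must cancel the winding number of $H$. Let $U=\bigcup U_i$. Extend the sets $U_i$ to a partition into classes $V_i$, contained alternately in $A$ and $B$, by putting each $v\notin U$ into a class $V_i$ of its own part for which $|N(v)\cap U_{i+3}|$ is smallest. Then $|V_i|\le(1/3+2\beta)n$. Edges between $V_i$ and $V_{i+3}$ are called \emph{special}, and $s(v)$ is the number of special edges at $v$. For $v\in V_i$ we have
\begin{equation}\label{eq.deg}
|N(v)\cap U_{i\pm1}|\ \ge\ \max\{n/7,\ 0.9\,s(v)\}.
\end{equation}
Indeed, if $v\in U_i$, the left side is at least $(1/3-2\beta)n$. If $v\notin U$, it is at least $\frac12\big(\frac23-3\beta-(\frac13+2\beta)\big)n>n/7$, and also at least $s(v)-3\beta n$.

Each part contains a class in which every vertex is on a special edge. Otherwise we could pick a vertex with $s(v)=0$ from each of its three classes, and these vertices would have no common neighbour, contrary to $\delta(G)>2n/3$. Fix one such class in each part. Call a vertex $u$ \emph{heavy} if $s(u)\ge n^{2/3}$, and call a vertex of the two fixed classes \emph{bad} if all its special edges lead to heavy vertices. By symmetry we may assume that one of the two classes is $V_0$, that it has $q$ bad vertices, and that the other has at least $q$. The sum of $s(u)$ over the heavy vertices is then at least $2q$. Take a minimal set $Y$ of heavy vertices with
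\begin{equation}\label{eq.Y}
\sum_{u\in Y}s(u)\ge2q .
\end{equation}
By minimality, $|Y|\le2q/n^{2/3}+1\le n^{1/3}$.

Choose a set $S$ of vertices that contains between $60\%$ and $70\%$ of every set of the form $N(v,v')$, $N(v)\cap U_j$ or $N(v)\cap V_j$ with at least $n^{2/3}$ elements. A random set of density $2/3$ does this with high probability. Put $W_i=U_i\setminus(S\cup Y)$. By (\ref{eq.deg}),
\begin{equation}\label{eq.W}
|N(v)\cap W_{i\pm1}|\ge n/25\qquad\mbox{for all }v\in V_i.
\end{equation}

We now build an embedded graph $P$. Some sheets, including those of $H$, are \emph{fixed}: their images are specified at once. The others are \emph{free}: for now they only get a class in $\Z_6$. Every edge with a free end will join consecutive classes.

\smallskip
\emph{Detours.} For each special edge of $H$, draw in the hole a path of length three between its ends, with two free inner sheets. This cuts off a quad. The path can go round $\Z_6$ in either direction. If the edge has no end in $V_0$, take the direction that avoids class $0$. If $v\in V_0$ is on one or two special edges of $H$, choose their directions so that both neighbours of $v$ on the new hole have the same class. These rules do not conflict, since an edge has at most one end in $V_0$.

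The hole now has a winding number, and its sheets of class $0$ are exactly the vertices of $V_0$. Put $\omega(v)=1$ if the hole passes $v\in V_0$ through the classes $5,0,1$, put $\omega(v)=-1$ for $1,0,5$, and $\omega(v)=0$ otherwise. The winding number is $\sum_{v\in V_0}\omega(v)$. If $\omega(v)\ne0$, then no special edge at $v$ belongs to $H$.

\smallskip
\emph{Wheels.} A \emph{wheel of order $k$} at $v\in V_i$ consists of a cycle of length $6k$, whose classes go $k$ times round $\Z_6$, and a fixed sheet over $v$, the \emph{hub}. The hub is joined by \emph{spokes} to the $3k$ sheets of classes $i+1$, $i+3$ and $i+5$. Drawn on a new sphere, the wheel has $3k$ quads and one hole. The hole has winding number $k$ or $-k$, according to the orientation we choose.

For each $v\in V_0$ that is not bad and has $\omega(v)\ne0$, take a special edge $vu$ with $u$ not heavy. Add a \emph{small} wheel, of order one, at $v$, which has $vu$ as a spoke, five free sheets, and winding number $-\omega(v)$. After this the winding numbers of all holes sum to some $w$ with $|w|\le q$.

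By (\ref{eq.Y}) we can write $|w|=\sum_{u\in Y}k_u$ with integers $0\le k_u\le\lceil s(u)/2\rceil$. At each $u\in Y$ with $k_u>0$ add a \emph{large} wheel of order $k_u$, oriented so that the total winding number becomes zero. If $u\in V_i$, we fix the other ends of the spokes over distinct neighbours of $u$ in $S\setminus Y$, taking $k_u$ from each of $U_{i+1}$, $V_{i+3}$ and $U_{i+5}$, and avoiding edges already used. This is possible: by (\ref{eq.deg}) each of the three sets contains at least $0.54\,s(u)$ neighbours of $u$ in $S$, and at most $|Y|+3$ of them are excluded. The other sheets of the wheel are free.

\smallskip
\emph{Closing the holes.} Inside each hole $(v_1,\dots,v_\ell)$ draw a cycle $(u_1,\dots,u_\ell)$ of free sheets, give $u_j$ the class of $v_{j+1}$, and join $u_j$ to $v_j$. This creates $\ell$ quads and a hole with the same winding number, all of whose sheets are free. Slice the new holes, giving each new sheet a class consecutive to the classes of both its neighbours. Such a class exists, because these two classes have the same parity. The quads so created have winding number $0$. Hence the winding numbers of the hexagonal holes, each $0$ or $\pm1$, sum to zero.

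A hexagon of winding number $0$ has a sheet whose two neighbours on the hexagon have the same class $i$. This sheet and the two at distance two from it have classes $i\pm1$, and we join them to a free centre of class $i$. The other hexagons can be arranged in pairs $(x_0,\dots,x_5)$, $(y_5,\dots,y_0)$, where $x_j$ and $y_j$ have class $j$. Join each pair by a tube: take free sheets $z_j$ of class $j$, and replace the two holes by the twelve quads
\[
(x_{j-1},x_j,z_{j+1},z_j),\qquad (y_{j+2},y_{j+1},z_j,z_{j+1}),\qquad j\in\Z_6 .
\]
This completes $P$. Every face other than $H$ is a quad.

\smallskip
\emph{Placing the free sheets.} The following facts are read off from the construction. There are $O(n)$ sheets, since the wheels have total order at most $|V_0|$. Apart from the hubs of large wheels, which have no free neighbours, all sheets have degree at most $6$. There are $O(n^{2/3})$ fixed sheets over any vertex, because the special spokes of small wheels lead to vertices that are not heavy, and $|Y|\le n^{1/3}$. The edges between fixed sheets are distinct edges of $G$. The fixed neighbours of a free sheet have distinct images, at most one of which is outside $U$.

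Place the free sheets one at a time, those of class $i$ over $W_i$. By (\ref{eq.W}), at least $n/25-6\beta n>n/30$ vertices of $W_i$ are adjacent to the images of all placed neighbours of the current sheet. From these we exclude
\begin{itemize}
\item the $O(n^{1/3})$ vertices that already carry at least $n^{2/3}$ free sheets;
\item the at most $36$ images of placed sheets at distance two from the current one;
\item the vertices joined by a used edge to the image of a placed neighbour.
\end{itemize}
There are $O(n^{2/3})$ vertices of the last kind, since the spokes of large wheels have no end in $W_i$ and the other used edges have maximum degree $O(n^{2/3})$. So a choice always remains. By the second rule, the placed neighbours of a free sheet have distinct images. Together with the third rule, this makes the map injective on edges. Thus $P$ is a patchwork.

\smallskip
Any two vertices in the same part have at least $n/10$ common neighbours outside $S$. The spokes of large wheels have both ends in $S\cup Y$, so only $O(n^{2/3})$ of these common neighbours are lost in $G-E(P)$. This gives (i). Let $\mathcal C$ consist of all quads that avoid the hubs of large wheels, together with one quad at each such hub. These quads cover all sheets, and every vertex of $G$ lies on $O(n^{2/3})$ of them. This gives (ii). As $x(P)=n-2$, Lemma~\ref{lem.extend} yields $g(G,H)\le L(G)$, and equality follows from (\ref{eq.lower}).
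\end{proofof}

\end{document}
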